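\documentclass[12pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\bK}{\mathbb K}
\newcommand{\dv}{\operatorname{div}}

\title{Transport coefficients of compactified Dp-branes at all orders: weight bound and highest weight part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The fluids dual to Dp-branes with $q$ compact directions are studied at all orders of the nonlinear derivative expansion. Every transport coefficient of order $n$ is shown to be a linear combination of cyclotomic multiple zeta values of weight at most $n-1$. The level of these numbers is 2 for the D3-brane, 3 for the D1 and D4-branes, and 5 for the D2-brane. The part of weight $n-1$ is determined for every $n$. It consists of co-rotating time derivatives of the shear and their commutators, and is written out through fifth order. The results also hold for AdS black branes with boundary dimension larger than two.}

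\begin{document}
\maketitle

\section{Introduction}

The fluid/gravity correspondence \cite{BHMR} reduces the calculation of transport coefficients to a set of radial differential equations at each order in derivatives. For AdS black branes the second order was solved in every dimension in \cite{HY,BLMMS}, and Kanitscheider and Skenderis carried these results over to nonconformal branes by dimensional reduction \cite{KS}. Direct calculations gave the 7 dynamical second order coefficients of the Dp-brane \cite{Wu} and of the Dp-brane with $q$ compact directions, or D(p-q)-brane \cite{WW}. The latter background was identified as a Chamblin-Reall model in \cite{WW2}.

Beyond second order the literature treats special sectors. Some third order coefficients of $\mathcal N=4$ super Yang-Mills theory follow from Bjorken flow and from linear response \cite{BHS,BL,GK}. Linearized modes have been expanded further \cite{GKST}, and cubic interactions are studied in \cite{ACV}. The works closest to ours are \cite{AABGT,Arnaudo}. They solve linearized perturbation equations of AdS black holes order by order in multiple polylogarithms, and obtain hydrodynamic dispersion relations in terms of multiple zeta values at roots of unity. Dispersion relations do not determine the nonlinear coefficients, which make up most of the constitutive relation at high order.

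Our first motivation is a feature of the result of Wu and Wang \cite{WW}. Their bulk solution contains many logarithms and arctangents, but for each $p$ their coefficients contain only one irrational number, the harmonic number $H_{(5-p)/(7-p)}$. We find the corresponding statement at every order. \emph{All coefficients of order $n$, linear or not, are combinations of iterated integrals with at most $n-1$ integrations.} These are cyclotomic multiple zeta values whose level is the denominator of $(5-p)/(7-p)$. Simply counting integrations in the usual recursion would allow two for each order, and for $p=2,3,4$ would give twice this level.

Our second motivation is to have explicit nonlinear coefficients at arbitrary order. \emph{We determine the terms with $n-1$ integrations for every $n$, $p$ and $q$.} At $n=2$ they are the harmonic number terms of \cite{WW}. The terms with fewer integrations are fixed by a finite recursion given below, but we do not evaluate them.

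The paper is arranged as follows. Section \ref{s:red} recalls the reduced theory. Section \ref{s:pre} introduces the functions, the counting and the gauge that we use, and section \ref{s:solve} solves the perturbations at all orders. The two results are stated and proved in section \ref{s:const}, and section \ref{s:exp} gives explicit expressions and checks. Section \ref{s:sum} is a summary. As usual, the derivative expansion is treated as a formal series.

\section{The reduced theory and its uplift}\label{s:red}

We take $1\le p\le4$ and $0\le q\le p-1$. The fluid lives in flat spacetime of dimension $d=p-q+1$. Define
\begin{equation}
 D=\frac{2(7-p)}{5-p},\qquad \alpha=\frac2D=\frac{5-p}{7-p},\qquad
 \lambda=\frac1{d-1}-\frac1{D-1}=\frac{(p-3)^2+q(5-p)}{(p-q)(9-p)} .
\end{equation}
The reduced theory of \cite{WW} is the Chamblin-Reall model \cite{WW2}
\begin{equation}
 S\propto\int d^{d+1}x\sqrt{-g}\left[R-\frac12(\partial\Phi)^2+\frac{D(D-1)}{\ell^2}e^{-\sqrt{2\lambda}\,\Phi}\right],\qquad \ell=\frac{2L_p}{5-p}.
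\end{equation}
We set $\ell=1$. The field equations are equivalent \cite{KS,WW2} to the $(D+1)$-dimensional Einstein equation
\begin{equation}\label{einstein}
 E_{MN}\equiv R_{MN}-\tfrac12RG_{MN}-\tfrac12D(D-1)G_{MN}=0
\end{equation}
for metrics that have $m=D-d$ extra flat directions with a common warp factor. The stress tensor of the D(p-q)-brane is the $d$-dimensional block of the $D$-dimensional one. In particular $\varepsilon=(D-1)\mathfrak p\propto T^D$, and $\zeta/\eta=2\lambda$.

For the D2-brane $m$ is not an integer. This causes no difficulty. All tensors are invariant under rotations of the extra directions, so $m$ enters only as the trace of a unit matrix. The geometric identities that we use are rational in $m$ and hold for all positive integers, hence they hold for real $m$. The derivation below is valid for any real $D>2$ with $D\ge d\ge2$. The case $D=d$ is the AdS black brane.

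It is convenient to make the temperature constant by a Weyl transformation. Put
\begin{equation}
 \Theta=\frac{4\pi T(x)}{D},\qquad \hat g_{\mu\nu}=\Theta^2\eta_{\mu\nu},\qquad \hat u^\mu=u^\mu/\Theta .
\end{equation}
Let $e^0=-\hat u_\mu dx^\mu$ and $e^i$ be the orthonormal coframe of $\hat g$ obtained by boosting $\Theta\,dx^\mu$ to the velocity $u$. The dual frame is $e_0=\hat u$, $e_i$, and $i$ takes $D-1$ values. We write $\hat\sigma$, $\hat\theta$ and $\hat{\mathfrak a}$ for the shear, expansion and acceleration of $\hat u$. At a point where the spatial velocity $\beta_i$ vanishes,
\begin{equation}\label{ideal}
 \Theta\,\hat\theta=\partial\beta+(D-1)\partial_0\ln T,\qquad \Theta\,\hat{\mathfrak a}_i=\partial_0\beta_i+\partial_i\ln T .
\end{equation}
The ideal fluid equations are $\hat\theta=\hat{\mathfrak a}=0$. In this Weyl frame the unperturbed horizon is at $r=1$. We use
\begin{equation}
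 \rho=\ln r,\qquad y=r^{-D},\qquad f=1-y,\qquad {}'=\partial_\rho=-Dy\,\partial_y .
\end{equation}
Note that $r^{-2}=y^\alpha$.

\section{Preliminaries on the all-order calculation}\label{s:pre}

\subsection{The functions and the constants}

This subsection adapts the standard algebra of iterated integrals \cite{Goncharov,Brown}. Let $\bK=\mathbb Q(\alpha)$ and $\Gamma=\mathbb Z+\alpha\mathbb Z$. For all the branes $\bK=\mathbb Q$. Let $\mathcal R$ be the ring spanned over $\bK$ by $y^\gamma(1-y)^{-j}$, with $\gamma\in\Gamma$ and integer $j\ge0$. It contains $r^{\pm2}$ and $r^{\pm D}$. Introduce the one-forms
\begin{equation}\label{letters}
 \omega_0=\frac{dy}{y},\qquad\omega_1=\frac{dy}{1-y},\qquad\omega_\gamma=\frac{y^{\gamma-1}-1}{1-y}\,dy\quad(\gamma\in\Gamma,\ 0<\gamma<1).
\end{equation}

Every form in $\mathcal R\,dy$ is the differential of an element of $\mathcal R$ plus a $\bK$-linear combination of \eqref{letters}. Indeed, integration by parts lowers $j$ to 1. The identity $(y^\gamma-y^{\gamma+1})/(1-y)=y^\gamma$ then shifts $\gamma$ into $(-1,0]$, and $y^\gamma dy$ is exact unless $\gamma=-1$.

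For a word $\mathsf v$ in the letters \eqref{letters} define $I_{\mathsf v}(y)$ recursively. We set $I_\emptyset=1$, and $I_{\mathsf v\omega}$ is the primitive of $I_{\mathsf v}\,\omega$ with vanishing constant term at $y=0$. The constant term at an endpoint is the term free of powers and logarithms in the expansion in $y$, or in $1-y$. Let $Z_k$ be the $\bK$-span of the constant terms at $y=1$ of the $I_{\mathsf v}$ with at most $k$ letters. We say that its elements have \emph{weight} at most $k$. Thus $Z_0=\bK$, and $Z_1$ is spanned by 1 and the harmonic numbers $H_\gamma$.

Suppose that $\alpha$ is rational with denominator $N$. The substitution $y=t^N$ turns \eqref{letters} into combinations of $dt/t$ and $dt/(t-\mu)$ with $\mu^N=1$. Hence the elements of $Z_k$ are $\mathbb Q(e^{2\pi i/N})$-linear combinations of cyclotomic multiple zeta values of level $N$ and weight at most $k$. For $N=2$ they are rational combinations of alternating multiple zeta values.

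Let $\cH_k$ be spanned by the products $z\,\varrho\,I_{\mathsf v}$ with $z\in Z_j$, $\varrho\in\mathcal R$ and $j+|\mathsf v|\le k$. We set $\cH_k=Z_k=0$ for $k<0$. These spaces have three properties.
\begin{enumerate}
\item[(a)] $\cH_k\cH_l\subset\cH_{k+l}$ and $\partial_y\cH_k\subset\cH_k$. The first inclusion is the shuffle product of iterated integrals.
\item[(b)] An element of $\cH_k$ has a primitive in $\cH_{k+1}$. To see this, reduce $\varrho\,dy$ as above, integrate the exact part by parts, and use induction on $|\mathsf v|$.
\item[(c)] The expansions of an element of $\cH_k$ at $y=0$ and $y=1$ have coefficients in $Z_k$. This also follows by induction on $|\mathsf v|$, since $\mathcal R$ has expansions with coefficients in $\bK$, and each integration adds only its constant term.
\end{enumerate}
We call a function \emph{regular} if it is analytic for $0<y\le1$ and its expansion at $y=0$ has only positive powers of $y$, possibly multiplied by logarithms.

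\subsection{The counting of derivatives}

All local boundary data are polynomials in the structure functions of the frame $e_\mu$ and their derivatives along $e_\mu$. We assign order 1 to each derivative and each structure function, except that the combinations $\hat\theta$ and $\hat{\mathfrak a}$ get order 2. This is their true order on any solution of the fluid equations.

Let $\cO_k$ be the set of formal sums
\begin{equation}
 \sum_n\sum\ (\text{monomial of order }n)\times(\text{function in }\cH_{n-k}),
\end{equation}
with finitely many terms at each order. So $k$ is a lower bound on the order minus the weight. By (a) and (b),
\begin{equation}\label{rules}
 \cO_k\cO_l\subset\cO_{k+l},\qquad \cO_k'\subset\cO_k,\qquad e_\mu\cO_k\subset\cO_{k+1},\qquad\int\cO_k\,d\rho\subset\cO_{k-1}.
\end{equation}
By (c), taking the constant term at either endpoint preserves $\cO_k$.

\subsection{The metric ansatz}

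The Eddington-Finkelstein metric contains odd powers of $r$, which are in general not in $\mathcal R$. We use instead the time coordinate $v=t+\frac1D\ln f$, in which the black brane reads
\begin{equation}\label{background}
 ds^2=-r^2f\,dv^2+2r^2y\,dv\,d\rho+\varkappa\,d\rho^2+r^2d\vec x^{\,2},\qquad\varkappa=\frac{1-r^2y^2}{f}=\frac{1-y^{2-\alpha}}{1-y}.
\end{equation}
This metric is analytic across the future horizon, and its components lie in $\mathcal R$. The ansatz for the fluid is
\begin{align}
 ds^2&=h_{ab}\,\vartheta^a\vartheta^b+\vartheta^i\vartheta^i,\qquad a,b\in\{0,\rho\},\label{ansatz}\\
 \vartheta^0&=r\,e^0,\qquad\vartheta^\rho=d\rho,\qquad\vartheta^i=r\,(E^i+w^ie^0),\qquad E^i=\Lambda^i{}_j\,e^j,\notag\\
 h_{00}&=-f-\varphi-2f\psi,\qquad h_{\rho\rho}=\varkappa+\delta h,\qquad h_{0\rho}=ry+\frac{\delta h}{2r},\notag
\end{align}
where $\delta h=2\psi-\varkappa(\varphi+2f\psi)$. The scalar perturbations $\varphi,\psi$ are normalized so that, to linear order,
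\begin{equation}\label{lin}
 h^{\rho\rho}=f+\varphi,\qquad\cN\equiv\sqrt{-\det h}=1+\psi .
\end{equation}
The vector perturbation is $w^i$. The tensor perturbation is the symmetric traceless matrix $Y$, from which $\Lambda$ is obtained by
\begin{equation}
 \Lambda'=Y\Lambda,\qquad\Lambda|_{y=0}=1 .
\end{equation}
Thus $\det\Lambda=1$. The unknowns $Y,w,\varphi,\psi$ are required to be regular. Section \ref{s:constraint} shows that this ansatz is only a choice of gauge.

Let $(e_0,E_i)$ be the frame dual to $(e^0,E^i)$ at fixed $\rho$, and let $c$ denote its structure functions. In particular,
\begin{equation}
 [e_0,E_j]=-\Big(S+U+\frac{\hat\theta}{D-1}\Big)_{ij}E_i+(\Lambda^{-1})^i{}_j\,\hat{\mathfrak a}_i\,e_0,
\end{equation}
with $S$ symmetric traceless and $U$ antisymmetric. At the boundary $S=\hat\sigma$. Since $E_i'=-Y_{ij}E_j$, the derivative $c'$ is a sum of boundary derivatives of $Y$ and of products $Yc$. For $S$ and $U$ this gives the exact relations
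\begin{equation}\label{flow}
 S'=\nabla Y,\qquad U'=[Y,S],\qquad\text{where}\quad\nabla X\equiv e_0X-[U,X].
\end{equation}
The frame dual to $\vartheta^A$ is
\begin{equation}
 V_0=(e_0-w^iE_i)/r,\qquad V_\rho=\partial_\rho,\qquad V_i=E_i/r .
\end{equation}
Its structure functions are listed in appendix \ref{app}. Components of $E_{MN}$ refer to this frame unless stated otherwise.

\section{Solving the perturbations}\label{s:solve}

\subsection{The dynamical equations}

As in \cite{BHMR}, we divide \eqref{einstein} into dynamical equations and constraints. The dynamical equations are
\begin{equation}\label{dyn}
 E_{\langle ij\rangle}=0,\qquad E^0{}_i=0,\qquad E^0{}_0=0,\qquad E^\rho{}_\rho+\frac1rE^0{}_\rho=0 .
\end{equation}
Expand them in the perturbations and eliminate $c'$ as above. Call each occurrence of $Y,w,\varphi,\psi$ (with any number of radial derivatives), of $c$, or of a boundary derivative a \emph{factor}. The terms with no factor cancel, because \eqref{background} is a solution. We need the terms with exactly one factor.

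The terms linear in $c$ are the first order terms of the unperturbed metric built on $(e^0,E^i)$. They are covariant under local rotations and reflections of $E^i$. Hence the scalar equations contain only $\hat\theta$, the vector equation only $\Lambda^{-1}\hat{\mathfrak a}$, and the tensor equation only $S$. The terms linear in the perturbations can be computed from metrics that depend on $\rho$ alone.

\paragraph{The tensor part.} By appendix \ref{app}, the terms with one factor are contained in
\begin{equation}
 E_{\langle ij\rangle}=-(\partial_\rho+D)(fY+yS)_{ij}+\dots
\end{equation}
Now $(\partial_\rho+D)y=0$, and $S'$ has two factors. So $S$ drops out.

\paragraph{The vector part.} A perturbation $w^i(\rho)$ is a Kaluza-Klein gauge field. Its Maxwell operator on \eqref{background} gives $E^0{}_i=\frac12(\partial_\rho+D)w_i'$.

\paragraph{The scalar part.} For $ds^2=-\cN^2r^2F\,dt^2+d\rho^2/F+r^2d\vec x^{\,2}$ one has $E^t{}_t=\frac{D-1}2[F'+D(F-1)]$ and $E^\rho{}_\rho-E^t{}_t=(D-1)F\cN'/\cN$. In a general frame on the $(t,\rho)$ plane, $F=h^{\rho\rho}$ and
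\begin{equation}
 E^a{}_b=\frac{D-1}2\big[F'+D(F-1)\big]\delta^a_b+(D-1)\frac{\cN'}{\cN}\,h^{a\rho}\delta^\rho_b .
\end{equation}
On the background $h^{\rho\rho}+h^{0\rho}/r=f+y=1$. With \eqref{lin} we get, to linear order,
\begin{equation}
 E^0{}_0=\tfrac12(D-1)(\partial_\rho+D)\varphi,\qquad E^\rho{}_\rho+\tfrac1rE^0{}_\rho-E^0{}_0=(D-1)\psi' .
\end{equation}

The dynamical equations therefore take the form
\begin{equation}\label{system}
 (\partial_\rho+D)(fY)=\cQ_Y,\quad(\partial_\rho+D)w'=\cQ_w,\quad(\partial_\rho+D)\varphi=\cQ_\varphi,\quad\psi'=\cQ_\psi .
\end{equation}
The source terms have the following properties.
\begin{enumerate}
\item[(i)] Each term has at least two factors, or is linear in $\hat\theta$ or $\Lambda^{-1}\hat{\mathfrak a}$.
\item[(ii)] The coefficient functions lie in $\mathcal R$. To see this, use the coframe $(e^0,d\rho,E^i+w^ie^0)$. The metric components are then $r^2h_{00}$, $r^2y+\delta h/2$, $h_{\rho\rho}$ and $r^2\delta_{ij}$. They and their inverses have coefficients in $\mathcal R$, and the structure functions contain no explicit $r$. In this coframe the equations \eqref{dyn} keep their form, except that the factor $1/r$ in the last one disappears.
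\item[(iii)] If the perturbations are regular, so are the sources. Indeed, in the frame $V_A$ the background components are $-f$, $ry$ and $\varkappa$, with determinant $-1$. They are analytic at $y=1$ and, since $D>2$, bounded at $y=0$. Each term contains either a regular perturbation or a factor $c$, and every $c$ or boundary derivative comes with $1/r$.
\end{enumerate}

\subsection{The solution at all orders}

For a regular function $\cQ$ define
\begin{equation}
 \cJ_0\cQ=-\frac1D\int_0^y\cQ\,\frac{d\tilde y}{\tilde y},\qquad\cJ_1\cQ=\frac yD\int_y^1\cQ\,\frac{d\tilde y}{\tilde y^2}.
\end{equation}
Both are regular, and they satisfy $(\cJ_0\cQ)'=\cQ=(\partial_\rho+D)\cJ_1\cQ$. The second vanishes at the horizon. A regular solution of \eqref{system} is then given by
\begin{equation}\label{solution}
 Y=\frac{\cJ_1\cQ_Y}{f},\quad w=\frac{\cJ_0\cQ_w-\cJ_1\cQ_w}{D},\quad\varphi=\cJ_1\cQ_\varphi,\quad\psi=\cJ_0\cQ_\psi,\quad\Lambda=1+\cJ_0(Y\Lambda).
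\end{equation}
By (i), the sources at order $n$ involve only lower orders of the unknowns, so \eqref{solution} is a recursion. There is no source at order 1. In this gauge the first order correction to the metric vanishes.

We claim that
\begin{equation}\label{bound}
 Y,\ w,\ \varphi,\ \psi\in\cO_1,\qquad\Lambda\in\cO_0 .
\end{equation}
Assume this below order $n$. Then $c\in\cO_1$, and $E_i$ raises the index of $\cO_k$ by one, to the orders needed. So every factor raises the index by one. Also $\hat\theta$ and $\Lambda^{-1}\hat{\mathfrak a}$ lie in $\cO_2$. By (i) and (ii), all four sources lie in $\cO_2$ at order $n$. Each of the first four formulas in \eqref{solution} involves a single integration, so $Y,w,\varphi,\psi\in\cO_1$ at order $n$. Then $Y\Lambda\in\cO_1$ and $\Lambda\in\cO_0$ at order $n$. This proves \eqref{bound}, and regularity follows in the same induction from (iii).

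For later use, call $X\in\cO_k$ \emph{slow} if $X'\in\cO_{k+1}$. Products and boundary derivatives of slow quantities are slow. The quantities
\begin{equation}\label{slow}
 c\in\cO_1\qquad\text{and}\qquad r^Dw'\in\cO_1
\end{equation}
are slow, because $c'\in\cO_2$ and $(r^Dw')'=r^D\cQ_w\in\cO_2$.

\subsection{The constraint equations}\label{s:constraint}

Let $\mathcal K$ be the extrinsic curvature of a surface of constant $\rho$, with outward normal, and let $G^{\rm ind}$ be its induced metric. In units where the pressure in the Weyl frame is 1, the renormalized Brown-York tensor is
\begin{equation}\label{BY}
 \hat T^\mu{}_\nu=-2\lim_{\rho\to\infty}\sqrt{\frac{\det G^{\rm ind}}{\det\hat g}}\,\Big(\mathcal K^\mu{}_\nu-\mathcal K\delta^\mu_\nu+(D-1)\delta^\mu_\nu+\dots\Big).
\end{equation}
We use the following results of holographic renormalization \cite{KLS,dHSS,KST,KS}. The dots are identically conserved polynomials in the curvature of $G^{\rm ind}$ and its derivatives, with coefficients in $\bK$. No logarithmic term is needed, because $\hat g$ is conformally flat. On solutions of \eqref{einstein} the limit exists. The flat space stress tensor is traceless and equals $\mathfrak p\,(\hat T^\mu{}_\nu+\mathcal A^\mu{}_\nu)$. The anomalous term $\mathcal A$ occurs only for even integer $D$, and is a local tensor of order $D$ with rational coefficients.

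Before the constraints are imposed, we define $\hat T$ as the constant term at $y=0$ of \eqref{BY}, in the frame $V_A$. Apart from the background, every term in \eqref{BY} contains a factor. Hence \eqref{bound} and (c) give
\begin{equation}\label{That}
 \hat T^\mu{}_\nu=\delta^\mu_\nu+D\hat u^\mu\hat u_\nu+t^\mu{}_\nu,\qquad t\in\cO_1 .
\end{equation}
The dots in \eqref{BY} and the term $\mathcal A$ contribute only to $\cO_2$.

Suppose that $\hat\nabla_\mu\hat T^\mu{}_\nu=0$. We show by induction that all of \eqref{einstein} then holds. Let $E_{MN}$ vanish below order $n$. At order $n$ the boundary components of the Bianchi identity read $(r^{D+1}E^\rho{}_0)'=(r^{D+1}E^\rho{}_i)'=0$. By the Codazzi equation, these constants are proportional to the divergence of the Brown-York tensor at any $\rho$. That divergence involves the metric only below order $n$, where the limit \eqref{BY} exists. So the constants are proportional to $\hat\nabla_\mu\hat T^\mu{}_\nu$ and vanish.

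Now $E^0{}_0=E^\rho{}_0=0$ implies that $E_{ab}$ has only a $\rho\rho$ component. The last equation of \eqref{dyn} sets it to zero, since $f+y=1$. Only the trace $E^i{}_i$ is left, and the radial component of the Bianchi identity reduces to $E^i{}_i=0$.

Finally we check that this is the usual fluid/gravity solution. Start from the Eddington-Finkelstein solution, with the radius scaled so that the horizon is at $r=1$. Shift the boundary coordinates along $\hat u$ by $\int(r^{-1}-y)\,d\rho/f$. This shift is analytic at the horizon, vanishes at the boundary, and brings the leading term to \eqref{background}. At each higher order a diffeomorphism $\xi^M$ has three effects:
\begin{itemize}
\item it changes the spatial trace of the metric by $2(D-1)\xi^\rho$;
\item it changes $G_{\rho i}$ by $r\,\partial_\rho\xi^i$;
\item it changes $h_{\rho\rho}/2r-h_{0\rho}$ by $(f+y)\,r\,\partial_\rho\xi^0=r\,\partial_\rho\xi^0$, plus terms in $\xi^\rho$.
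\end{itemize}
So the form \eqref{ansatz} can be reached with $\xi^M$ smooth at the horizon and zero at the boundary. The only regular homogeneous solutions of \eqref{system} are $w\propto y$ and $\varphi\propto y$. They redefine the velocity and the temperature. Hence \eqref{solution} is the usual solution up to a diffeomorphism and a change of hydrodynamic frame.

\section{The constitutive relation at all orders}\label{s:const}

\subsection{The weight bound}

We pass to independent data at a point where $\beta_i=0$. There each monomial is a polynomial, with coefficients in $\bK$, in derivatives of $\ln T$ and $\beta_i$, made dimensionless by powers of $\Theta$. By \eqref{ideal}, time derivatives can be traded for spatial derivatives and for derivatives of $\hat\theta$ and $\hat{\mathfrak a}$. This does not lower the order.

By \eqref{That}, the conservation law expresses $\hat\theta$ and $\hat{\mathfrak a}$ as elements of $\cO_2$, in which they occur themselves only at order 3 or higher. Repeated substitution removes them at every order and preserves each $\cO_k$. So $t\in\cO_1$ also holds when $t$ is written in spatial derivatives only.

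The Landau frame velocity and the logarithm of the Landau frame temperature follow from the timelike eigenvector of the stress tensor and its eigenvalue. They differ from $u$ and $\ln T$ by elements of $\cO_1$. Inverting these relations and substituting into $t$ changes it by $\cO_2$. Therefore, in the Landau frame,
\begin{equation}\label{landau}
 T_{\mu\nu}=\varepsilon u_\mu u_\nu+\mathfrak pP_{\mu\nu}+\pi_{\mu\nu},\qquad\pi_{ij}/\mathfrak p=t_{\langle ij\rangle}+\cO_2 .
\end{equation}
Here the traceless part is taken in $D-1$ dimensions, and is then restricted to the directions of the fluid. A change to any covariant basis is a $\bK$-linear operation on the coefficients. Since $\varepsilon+\mathfrak p=D\mathfrak p$ and $4\pi T=D\Theta$, we have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Write the order $n$ part of the Landau frame stress tensor as}
\begin{equation}
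 \pi^{(n)}_{\mu\nu}=\frac{\varepsilon+\mathfrak p}{(4\pi T)^n}\sum_Ac_A\,\mathcal T^A_{\mu\nu},
\end{equation}
\emph{where the $\mathcal T^A$ are any on-shell basis of $n$-derivative tensors built from $u^\mu$ and $\ln T$ with coefficients in $\bK$. Then $c_A\in Z_{n-1}$ for all $n\ge1$ and all $A$. For the D(p-q)-brane, the $c_A$ are combinations of cyclotomic multiple zeta values of weight at most $n-1$ and of the level $N$ given in table \ref{tab}.}
\medskip

For example, the alternating multiple zeta values of weight at most 3 are spanned by \cite{BBV}
\begin{equation}
 1,\quad\ln2,\quad\ln^22,\quad\pi^2,\quad\ln^32,\quad\pi^2\ln2,\quad\zeta(3).
\end{equation}
So every fourth order coefficient of the D3-brane, compactified or not, is a rational combination of these seven numbers.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
Brane&$D$&$\alpha$&$N$&$B_0=1/\alpha-H_\alpha$\\ \hline
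D1&$3$&$2/3$&3&$\frac32\ln3-\frac{\pi}{2\sqrt3}$\\
D2&$10/3$&$3/5$&5&$\frac54\ln5-\frac\pi2\sqrt{1-\frac2{\sqrt5}}-\frac{\sqrt5}2\,{\rm arcoth}\sqrt5$\\
D3&$4$&$1/2$&2&$2\ln2$\\
D4&$6$&$1/3$&3&$\frac32\ln3+\frac{\pi}{2\sqrt3}$\\ \hline
\end{tabular}
\caption{\label{tab}The level $N$ and the constant $B_0$ of \eqref{B}. Neither depends on $q$.}
\end{table}

\subsection{The highest weight part}

To find the terms of weight $n-1$ we need $t_{\langle ij\rangle}$ modulo $\cO_2$. Let $K_a$ be the matrix $\frac12(\mathcal L_{V_a}G)(V_i,V_j)$, and define
\begin{equation}
 \Pi_{ij}=\cN r^Dh^{\rho a}K_{a\langle ij\rangle},\qquad\Delta=r^DfY .
\end{equation}
The unit normal is $h^{\rho a}V_a/\sqrt{h^{\rho\rho}}$, and the square root in \eqref{BY} equals $\cN r^D\sqrt{h^{\rho\rho}}$. Hence
\begin{equation}\label{tPi}
 t_{\langle ij\rangle}=-2\,(\text{constant term of }\Pi_{ij}\text{ at }y=0)+\cO_2 .
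\end{equation}
Appendix \ref{app} shows that $\Pi=\Delta+S+\cO_2$, and that the tensor equation reads
\begin{equation}\label{Pieq}
 \Pi'=-\nabla\big(Y-\varkappa r^{D-2}S\big)+r^{D-2}X_1+r^{-2}X_2+r^{-D}X_3+\cO_3,
\end{equation}
with slow $X_1,X_2,X_3\in\cO_2$.

Integrating a power of $r$ times a slow quantity does not raise the weight. Indeed, for slow $X\in\cO_2$ and $j=D-2$, $-2$ or $-D$,
\begin{equation}
 r^jX=(r^jX/j)'+\cO_3 .
\end{equation}
Next we write
\begin{equation}
 \varkappa r^{D-2}=r^{D-2}+\frac yf\,g,\qquad g=y^{\alpha-1}-1 .
\end{equation}
Since $\nabla S\in\cO_2$ is slow, the first term on the right can be absorbed in $X_1$. Using $S'=\nabla Y$ and $Y=y\Delta/f$, we find
\begin{equation}\label{Deq}
 \Delta'=-\frac yf\,\nabla(2\Delta-gS)+(\cO_2)'+\cO_3 .
\end{equation}
This is supplemented by the exact equations \eqref{flow}. The boundary conditions are $\Delta=0$ at the horizon and the given values of $S$ and $U$ at the boundary.

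Now drop the last two terms of \eqref{Deq}, and solve the truncated system order by order with the same boundary conditions. Its solution lies in $\cO_1$. Suppose that it differs from the true $(\Delta,S,U)$ by $\cO_2$ below order $n$. At order $n$ the right hand sides of the two systems then differ by $\cO_3+(\cO_2)'$. After integration the solutions differ by $\cO_2$, up to constants. Those constants are fixed by the constant terms at the endpoints, so they are in $\cO_2$ too. By induction the two solutions agree modulo $\cO_2$ at all orders.

It remains to translate to flat space. Set $s=-\ln(1-y)$, so that $\partial_\rho=-(Dy/f)\partial_s$. Shift $U$ by its boundary value, and divide $\Delta$, $S$, $U$ and $\nabla$ by $D$. At the boundary the operator $\nabla$ of \eqref{flow} is $\mathcal L_{\hat u}+[\hat\sigma,\cdot\,]$ on spatial tensors with mixed indices. This is the co-rotating time derivative. After the rescaling, the boundary values of $S$ and $\nabla$ along the directions of the fluid are
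\begin{equation}\label{SigmaD}
 \Sigma_{\mu\nu}=\frac{\sigma_{\mu\nu}+\lambda P_{\mu\nu}\,\partial u}{4\pi T},\qquad
 (\cD X)_{\mu\nu}=\frac{P_\mu^\kappa P_\nu^\tau\,u\!\cdot\!\partial X_{\kappa\tau}+[\Omega,X]_{\mu\nu}}{4\pi T}.
\end{equation}
Here $\sigma_{\mu\nu}$ and $\Omega_{\mu\nu}=P_\mu^\kappa P_\nu^\tau\partial_{[\kappa}u_{\tau]}$ are the shear and vorticity of the $d$-dimensional fluid, as in \cite{WW}. All matrices are block diagonal, so the extra directions decouple. Combining this with \eqref{landau} and \eqref{tPi} gives the second result. We write $\equiv$ for equality up to terms whose coefficients at order $n$ lie in $Z_{n-2}$.

\medskip\noindent\textbf{Result 2.} \emph{Let $g(s)=(1-e^{-s})^{\alpha-1}-1$. Solve, order by order in $\Sigma$ and $\cD$, the matrix equations}
\begin{equation}\label{top}
 \partial_s\Delta=\nabla(2\Delta-gS),\qquad\partial_sS=-\nabla\Delta,\qquad\partial_sU=[S,\Delta],\qquad\nabla=\cD-[U,\cdot\,],
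\end{equation}
\emph{with $S(0)=\Sigma$, $U(0)=0$ and $\Delta(\infty)=0$. Then, to all orders,}
\begin{equation}\label{main}
 \pi_{\mu\nu}\equiv-2(\varepsilon+\mathfrak p)\big[\Sigma+\Delta(0)\big]_{\mu\nu}.
\end{equation}
\medskip

All integrals in this recursion converge, because $g$ is integrable at $s=0$ and decays exponentially. At order $n$ the coefficients in $\Delta(0)$ are rational combinations of iterated integrals with exactly $n-1$ letters, taken from $ds=\omega_1$ and $g\,ds=\omega_\alpha$. Spatial derivatives of the shear do not enter \eqref{main}. The vorticity enters only through $\cD$, and $q$ only through $\lambda$ and the size of the matrices.

\section{Explicit results}\label{s:exp}

\subsection{The bulk pressure and the case $p-q=1$}

If the matrices $\cD^k\Sigma$ commute, then $U=0$ and \eqref{top} is linear. Putting $\Delta=\sum_{k\ge1}\chi_k(s)\cD^kS$ gives a Riccati recursion, of the kind familiar from the membrane paradigm \cite{IL}:
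\begin{equation}\label{riccati}
 \chi_1(s)=\int_s^\infty g,\qquad\chi_{k+1}(s)=-\int_s^\infty\Big(2\chi_k+\sum_{j=1}^{k-1}\chi_j\chi_{k-j}\Big).
\end{equation}
Commutators are traceless, so the trace of \eqref{top} is linear for every flow. With $\chi_0=1$, the bulk pressure is
\begin{equation}\label{bulk}
 \frac{\pi^\mu{}_\mu}{p-q}\equiv-(\varepsilon+\mathfrak p)\,\frac{2(p-3)^2+2q(5-p)}{(p-q)(9-p)}\sum_{k\ge0}\chi_k(0)\left(\frac{u\cdot\partial}{4\pi T}\right)^k\frac{\partial u}{4\pi T}.
\end{equation}
For $p-q=1$ this is the whole highest weight part. The same $\chi_k(0)$ govern shear and bulk relaxation. At highest weight this extends the relation $\tau_\pi=\tau_\Pi$ of \cite{WW} to all orders.

\subsection{The constitutive relation through fifth order}

Define $B_k=\int_0^\infty g\,s^k\,ds/k!$ and $J_k=\int_0^\infty\chi_1^2\,s^k\,ds$. Euler's beta integral and the expansion $g=\sum_{j\ge1}g_je^{-js}$, with $g_j=(1-\alpha)_j/j!$, give
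\begin{equation}\label{B}
 \sum_{k\ge0}B_k(-t)^k=\frac{\Gamma(t)\Gamma(\alpha)}{\Gamma(\alpha+t)}-\frac1t,\qquad J_k=k!\sum_{j,l\ge1}\frac{g_jg_l}{jl\,(j+l)^{k+1}} .
\end{equation}
Integration by parts in \eqref{riccati} yields
\begin{equation}
 \chi_1(0)=B_0,\quad\chi_2(0)=-2B_1,\quad\chi_3(0)=4B_2-J_0,\quad\chi_4(0)=-8B_3+2B_1^2+2J_1 .
\end{equation}

For the commutator terms, write $\Sigma_k=\cD^k\Sigma$, $\mathsf C=[\Sigma,[\Sigma,\Sigma_1]]$ and $\iota_k(s)=\int_0^s\chi_k$. The first nonzero orders of $U$ are $U^{(3)}=\iota_1[\Sigma,\Sigma_1]$ and $U^{(4)}=\iota_2[\Sigma,\Sigma_2]$. The nonlinear parts of $\Delta$ then obey
\begin{align}
 \partial_s\Delta^{(4)}_{\rm nl}&=-g\,\iota_1\,\mathsf C,\\
 \partial_s\Delta^{(5)}_{\rm nl}&=2\cD\Delta^{(4)}_{\rm nl}+2\iota_1\chi_1[\Sigma_1,[\Sigma,\Sigma_1]]-g\,\iota_2[\Sigma,[\Sigma,\Sigma_2]].\notag
\end{align}
The integrals needed over $0<s<\infty$ are
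\begin{equation}
 \int g\iota_1=J_0,\qquad\int sg\iota_1=\tfrac12B_1^2+J_1,\qquad\int\iota_1\chi_1=\tfrac12B_1^2,\qquad\int g\iota_2=-B_1^2 .
\end{equation}
Thus $\Delta^{(4)}_{\rm nl}(0)=J_0\mathsf C$ and $\Delta^{(5)}_{\rm nl}(0)=-2(B_1^2+J_1)\cD\mathsf C$. For every D(p-q)-brane we obtain
\begin{align}\label{fifth}
 \pi\equiv-2(\varepsilon+\mathfrak p)\Big\{&\Sigma+B_0\,\cD\Sigma-2B_1\,\cD^2\Sigma\notag\\
 &+4B_2\,\cD^3\Sigma-J_0\big(\cD^3\Sigma-[\Sigma,[\Sigma,\cD\Sigma]]\big)\notag\\
 &-8B_3\,\cD^4\Sigma+2(B_1^2+J_1)\,\cD\big(\cD^3\Sigma-[\Sigma,[\Sigma,\cD\Sigma]]\big)+\dots\Big\}.
\end{align}

For the D3-brane, $\chi_1(s)=-2\ln x$ with $x=(1+\sqrt y)/2$. Hence
\begin{equation}
 J_0=4\int_{1/2}^1\Big(\frac1{1-x}-\frac1x\Big)\ln^2x\,dx=\zeta(3)-\frac83\ln^32,
\end{equation}
and
\begin{equation}\label{D3}
 \chi_1(0)=2\ln2,\qquad\chi_2(0)=4\ln^22-\frac{\pi^2}3,\qquad\chi_3(0)=8\ln^32-\frac{4\pi^2}3\ln2+7\zeta(3).
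\end{equation}

\subsection{The highest weight part at every order is nonzero}

Let $p-q\ge2$. Linearize \eqref{top} about a matrix $\Sigma_0$ with $\cD\Sigma_0=0$, and write $\Sigma=\Sigma_0+\delta\Sigma$. Put $\Delta=\partial_sX$ with $X(0)=0$. Then $S=\Sigma-\cD X$ and $U=[\Sigma_0,X]$. With $\mathsf A=[\Sigma_0,[\Sigma_0,\cdot\,]]$, the equation for $\Delta$ becomes
\begin{equation}
 X=\mathcal G\big[g\,\cD\delta\Sigma+g(\mathsf A-\cD^2)X-2\cD\,\partial_sX\big],\qquad(\mathcal GF)(s)=\int_0^\infty\min(s,\tilde s)F(\tilde s)\,d\tilde s .
\end{equation}
Let $x_l(s)$ and $\tilde x_l(s)$ be the coefficients of $\mathsf A^l\cD\delta\Sigma$ and $\mathsf A^l\cD^2\delta\Sigma$ in $X$. They satisfy
\begin{equation}
 x_l=\mathcal G[g\,x_{l-1}],\qquad\tilde x_l=\mathcal G[g\,\tilde x_{l-1}-2\partial_sx_l],\qquad x_{-1}=1,\quad\tilde x_{-1}=0 .
\end{equation}
Since $g>0$, induction gives $\partial_sx_l>0$ and $\partial_s\tilde x_l<0$, including at $s=0$. These terms have orders $2l+2$ and $2l+3$.

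The values of $\Sigma,\cD\Sigma,\cD^2\Sigma,\dots$ at a point are independent data for flows in flat space. This is because, by the ideal equations, $\cD^k\Sigma$ contains a new derivative $\partial_i\partial_j(\partial^2)^l$ of $\ln T$ for odd $k$, and of $\partial\beta$ for even $k\ge2$. So the right hand side of \eqref{main} is nonzero at every order.

It is a standard open conjecture that cyclotomic multiple zeta values of different weights are linearly independent over the algebraic numbers. If it holds, the bound in Result 1 is attained at every order when $p-q\ge2$. Results 1 and 2 do not rely on this conjecture.

\subsection{Comparison with known coefficients}

\paragraph{Second order.} We have $B_0\equiv-H_\alpha$, and at leading order $u\cdot\partial\ln T=-\frac{5-p}{9-p}\partial u$. In the normalization of \cite{WW}, $(\varepsilon+\mathfrak p)/(4\pi T)^2=r_H^2/[2\kappa^2(7-p)L_p]$. The second order term of \eqref{fifth} is therefore
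\begin{align}
 \frac{r_H^2}{2\kappa^2L_p}\frac{2H_\alpha}{7-p}\Big\{&u\!\cdot\!\partial\,\sigma_{\langle\mu\nu\rangle}+\frac{5-p}{9-p}\sigma_{\mu\nu}\partial u+2\sigma_{\langle\mu}{}^\kappa\Omega_{\nu\rangle\kappa}\notag\\
 &+\lambda P_{\mu\nu}\Big[u\!\cdot\!\partial(\partial u)+\frac{5-p}{9-p}(\partial u)^2\Big]\Big\}.
\end{align}
This reproduces the harmonic number terms in $\eta\tau_\pi$, $\eta\tau_\pi^*$, $\lambda_2$, $\zeta\tau_\Pi$ and $\xi_2$ found in \cite{WW}, and their absence from $\lambda_1$ and $\xi_1$.

\paragraph{Linearized third order.} For $p=3$, $q=0$ and $\pi T=1$, Bu and Lublinsky \cite{BL} find $\pi_{ij}=-\eta(\omega,k^2)\sigma_{ij}-\tilde\zeta\,\partial_{\langle i}\partial_{j\rangle}\partial\beta$, with
\begin{align}
 \eta&=2+(2-\ln2)i\omega-\tfrac14k^2-\tfrac1{24}\big[6\pi-\pi^2+12(2-3\ln2+\ln^22)\big]\omega^2,\notag\\
 \tilde\zeta&=\tfrac1{12}(5-\pi-2\ln2).
\end{align}
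Equation \eqref{main} gives $\eta\equiv2-i\omega\ln2-\frac1{24}(12\ln^22-\pi^2)\omega^2$, in agreement. Their terms linear in $\pi$ are not of the form allowed by Result 1, but their basis is off shell. On shell $\omega^2\sigma_{ij}=-\frac13\partial_{\langle i}\partial_{j\rangle}\partial\beta$ at this order, and those terms cancel.

\paragraph{Bjorken flow.} For the same theory write $W=\pi\tau T$ and $d\ln W/d\ln\tau=\frac23+\sum_nf_nW^{-n}$. Here $\Sigma={\rm diag}(2,-1,-1)/12W$ and, at leading order, $\cD=\frac16\,d/dW$. Energy conservation gives $\sum_nf_nW^{-n}=-\pi_L/4\varepsilon$, where $\pi_L$ is the longitudinal component. Hence, for all $n$,
\begin{equation}
 f_n\in Z_{n-1},\qquad f_n\equiv\frac{(n-1)!}{9\,(-6)^{n-1}}\,\chi_{n-1}(0).
\end{equation}
By \eqref{D3}, this agrees with the known values \cite{BHS,HJW}
\begin{equation}
 f_1=\frac19,\qquad f_2=\frac{1-\ln2}{27},\qquad f_3=\frac{15-2\pi^2-45\ln2+24\ln^22}{972}.
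\end{equation}
The next coefficient is $f_4\equiv-\big(24\ln^32-4\pi^2\ln2+21\zeta(3)\big)/972$.

\section{Summary and discussions}\label{s:sum}

We have solved the fluid/gravity recursion of the D(p-q)-brane in a gauge where only $r^2$ and $r^D$ appear, and where each order costs one integration. It follows that all transport coefficients of order $n$ lie in $Z_{n-1}$. Their highest weight part is given at every order by \eqref{top} and \eqref{main}, and through fifth order by \eqref{fifth}. The second order structure found in \cite{WW} is the case $n=2$. The choices $D=d=3,4,6$ give the corresponding results for the M2, D3 and M5-branes.

Treating the radial equations as a flow of hydrodynamic data is an idea used earlier in \cite{IL,KM,BL}. What we have added is that, at highest weight, this flow closes on each fluid worldline separately, even for nonlinear flows. The remaining metric components and the spatial derivatives enter \eqref{Pieq} only through pure powers of $r$.

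The terms of weight $n-2$ and lower are not evaluated here. They follow from \eqref{solution} by the algebraic steps of section \ref{s:pre}, with no further differential equation to solve. The next weight requires the vector and scalar sources explicitly, and is where spatial derivatives of the shear can first appear.

\appendix
\section{Structure functions and Ricci tensor of the ansatz}\label{app}

Write $[V_A,V_B]=C^C{}_{AB}V_C$. For \eqref{ansatz},
\begin{equation}
 [V_\rho,V_i]=-V_i-Y_{ij}V_j,\qquad[V_\rho,V_0]=-V_0-(w'-Yw)^iV_i .
\end{equation}
The other brackets have no $V_\rho$ component, and
\begin{align}\label{Cs}
 rC^0{}_{ij}&=c^0{}_{ij},&rC^k{}_{ij}&=c^k{}_{ij}+w^kc^0{}_{ij},\notag\\
 rC^0{}_{0j}&=c^0{}_{0j}-w^kc^0{}_{kj},&rC^i{}_{0j}&=c^i{}_{0j}+E_jw^i-w^kc^i{}_{kj}+w^i\,rC^0{}_{0j}.
\end{align}

In any orthonormal frame, the Koszul formula gives
\begin{equation}
 R_{AB}=\dv\big(C_{(A}{}^C{}_{B)}V_C\big)-V_{(A}\dv V_{B)}-C_{(CD)A}C^{(CD)}{}_B+\tfrac14C_{ACD}C_B{}^{CD},
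\end{equation}
where the indices $A,B$ are inert under the divergence. Split $C^i{}_{aj}=(-K_a+A_a)_{ij}$ into symmetric and antisymmetric parts. Define $(W^a)_{ij}=C^a{}_{ij}$ and $N_{abi}=\frac12(\mathcal L_{V_i}G)(V_a,V_b)$. Separating the sums over $C,D$ into the two blocks gives the spatial Ricci tensor as the matrix
\begin{align}\label{ricci}
 R={}&-\dv(K^aV_a)+[K^a,A_a]+\tfrac12[K_a,W^a]+\tfrac12\{A_a,W^a\}+\tfrac12h_{ab}W^aW^b\notag\\
 &+\frac{(w'-Yw)(w'-Yw)^T}{2\det h}-N_{ab}(N^{ab})^T+R^\perp,\\
 R^\perp_{ij}={}&\dv\big(C_{(i|k|j)}V_k\big)-V_{(i}\dv V_{j)}-C_{(kl)i}C_{(kl)j}+\tfrac14C_{ikl}C_{jkl}.\notag
\end{align}
Each term is tensorial in $a,b$. So \eqref{ricci} also holds in our frame, where $V_0$ and $V_\rho$ are not orthonormal.

We have exactly $K_\rho=1+Y$, $A_\rho=W^\rho=0$ and $\dv V_\rho=D+\cN'/\cN$. The background inverse metric is $h^{00}=-\varkappa$, $h^{0\rho}=ry$, $h^{\rho\rho}=f$. Thus the only traceless terms in \eqref{ricci} with one factor come from $-\dv(K^\rho V_\rho)$. They are contained in $-(\partial_\rho+D)(fY+yS)$, as used in section \ref{s:solve}.

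Now assume \eqref{bound}. Then \eqref{Cs} gives
\begin{align}
 &rK_0=S+\cO_2,\qquad rA_0=-U+\cO_2,\qquad rW^0_{ij}=c^0{}_{ij},\notag\\
 &r\dv V_0\in\cO_2,\qquad rN_{abi}\in\cO_2,\qquad r\dv V_i=-c^k{}_{ik}+\cO_2,
\end{align}
where the statement on $N_{0\rho i}$ is understood after removing an odd power of $r$. For the traceless parts of $K^a$ it follows that
\begin{equation}
 \Pi=\cN r^DK^\rho=\Delta+S+\cO_2,\qquad r^{D-1}K^0=Y-\varkappa r^{D-2}S+\cO_2 .
\end{equation}
Multiply the traceless part of \eqref{ricci} by $\cN r^D$ and work modulo $\cO_3$. The terms contribute as follows.
\begin{itemize}
\item The first two terms give $-\Pi'-\nabla(Y-\varkappa r^{D-2}S)$.
\item The terms $[K_a,W^a]$, $\{A_a,W^a\}$ and $R^\perp$ give $r^{D-2}$ times expressions that are quadratic in $c$ or linear in $E_ic$.
\item The term $h_{ab}W^aW^b$ gives $fr^{D-2}=r^{D-2}-r^{-2}$ times an expression quadratic in $c$.
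\item The term in $w$ gives $r^{-D}$ times an expression quadratic in $r^Dw'$.
\item The term in $N$ lies in $\cO_4$.
\end{itemize}
By \eqref{slow}, the expressions multiplying the powers of $r$ are slow elements of $\cO_2$. This proves \eqref{Pieq}.

\end{document}
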